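\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\oF}{\overline{\F}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Frob}{Frob}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
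\newtheorem{definition}[theorem]{Definition}

\title{A Neukirch--Uchida theorem for filtered Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether a single $\ell$-Sylow subgroup of the absolute Galois group of a number field determines its fixed field. We show that an isomorphism between two such subgroups that respects the ramification filtrations above $\ell$ is conjugation by a unique element of $\Gal(\oQ/\Q)$. It is even enough that it respect the actions on the residue fields above $\ell$. One step assumes the algebraic independence of $\ell$-adic logarithms, a proof of which has recently been announced. It follows that, once the filtrations are taken into account, the Sylow-conjugate fields of Lubotzky and Neftin are the only counterexamples to a question of Pop.
\end{abstract}

\section{Introduction}

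By the theorem of Neukirch and Uchida \cite{Neu,Uch}, every isomorphism between open subgroups of $G=\Gal(\oQ/\Q)$ is conjugation by a unique element of $G$. Much recent work replaces the absolute Galois group with one of its \emph{quotients}, see for instance \cite{ST,Shi,KS,prop}. We consider instead a small \emph{subgroup} of it, namely a Sylow subgroup.

The Sylow subgroups of local Galois groups were described by Labute \cite{Lab}, and those of $G$ were studied by Bary-Soroker, Jarden and Neftin \cite{BJN}. Pop asked whether a number field $K$ is determined by the structure of the Sylow subgroups of $G_K$. Lubotzky and Neftin \cite{LN} showed that it is not. They found non-isomorphic fields $K,K'$ that are \textbf{Sylow-conjugate}: for every prime $\ell$, the $\ell$-Sylow subgroups of $G_K$ and $G_{K'}$ are conjugate in $G$. Their isomorphisms thus still come from field isomorphisms, and the anabelian content of Pop's question is left open.

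\begin{question}\label{Q}
Let $P$ and $P'$ be $\ell$-Sylow subgroups of $G_K$ and $G_{K'}$. Which isomorphisms $\varphi:P\to P'$ are conjugation by an element of $G$?
\end{question}

The classical argument starts by reading the residue characteristic and the Frobenius of a place from its decomposition group, and this step is unavailable here. At a place not above $\ell$, the decomposition group in $P$ is at best a semidirect product $\Z_\ell\rtimes\Z_\ell$, which only remembers the image of the cyclotomic character. At a place above $\ell$, it is at best a Demushkin group of countable rank.

For $\ell$-adic fields, Mochizuki \cite{Moc} proved that an isomorphism of absolute Galois groups comes from a field isomorphism exactly when it respects the ramification filtration. We give the same answer to Question \ref{Q}. An isomorphism $\varphi:H\to H'$ between closed subgroups of $G$ is \textbf{filtered} (at $\ell$) if, for every place $v$ of $\oQ$ above $\ell$, there is a place $v'$ above $\ell$ such that
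\[
\varphi(H\cap G_v^u)=H'\cap G_{v'}^u\qquad\text{for all }u\geq -1.
\]
Here $G_v^u$ is the filtration in the upper numbering of the decomposition group $G_v=G_v^{-1}$.

We use the following statement from transcendence theory, in which $\log$ is the $\ell$-adic logarithm with $\log \ell=0$.
\begin{quote}
$(\mathrm{AI}_\ell)$ Let $\alpha_1,\dots,\alpha_n\in\oQ_\ell^*$ be algebraic over $\Q$. If $\log\alpha_1,\dots,\log\alpha_n$ are linearly independent over $\Q$, then they are algebraically independent over $\Q$.
\end{quote}
This is the weak $\ell$-adic Schanuel conjecture \cite[Conj.\ 3.10]{CM}. A proof for all $\ell$ has been announced by OpenAI \cite[Thm.\ 1.1]{OAI}, see \cite[Sec.\ 3]{prop}. We have not verified that proof, so we display $(\mathrm{AI}_\ell)$ in each statement that depends on it.

\begin{theorem}\label{Thm:main}
Assume $(\mathrm{AI}_\ell)$. Let $K,K'$ be number fields, and $P,P'$ be $\ell$-Sylow subgroups of $G_K,G_{K'}$. Every filtered isomorphism $P\to P'$ is conjugation by a unique element of $G$. In particular, the filtered group $P$ determines its fixed field up to isomorphism.
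\end{theorem}

We prove a more precise result. Call a finite place $v$ of $\oQ$ \emph{essential} for $P$ if $P_v=P\cap G_v$ is open in an $\ell$-Sylow subgroup of $G_v$. Any isomorphism $\varphi:P\to P'$ induces a bijection $v\mapsto v'$ of essential places such that $\varphi(P_v)=P'_{v'}$, and this bijection respects the places above $\ell$ (Proposition \ref{Prop:local}). Let $d_v:G_v\to\widehat\Z\to\Z_\ell$ be the unramified character sending the Frobenius to $1$.

\begin{theorem}\label{Thm:equiv}
With $P,P'$ as above, consider the following conditions on an isomorphism $\varphi:P\to P'$.
\begin{enumerate}
\item[(i)] $\varphi$ is conjugation by an element of $G$.
\item[(ii)] $\varphi(P\cap G_v^u)=P'\cap G_{v'}^u$ for all essential $v$ above $\ell$ and all $u\ge 0$.
\item[(iii)] $d_{v'}\circ\varphi=d_v$ on $P_v$ for all essential $v$ above $\ell$.
\item[(iv)] $v$ and $v'$ have the same residue characteristic for all essential $v$.
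\end{enumerate}
Then $\mathrm{(iv)}\Leftrightarrow\mathrm{(i)}\Rightarrow\mathrm{(ii)}\Rightarrow\mathrm{(iii)}$. Under $(\mathrm{AI}_\ell)$, the four conditions are equivalent.
\end{theorem}

We do not know whether these conditions hold for \emph{every} $\varphi$, and this paper does not settle that. For filtered isomorphisms we obtain the following consequences.

\begin{corollary}\label{Cor:Pop}
Assume $(\mathrm{AI}_\ell)$ for all $\ell$. Two number fields $K,K'$ are Sylow-conjugate if and only if, for every $\ell$, there is a filtered isomorphism between $\ell$-Sylow subgroups of $G_K$ and $G_{K'}$. If this holds and $K/\Q$ is Galois, then $K=K'$.
\end{corollary}

\begin{corollary}\label{Cor:infinite}
Assume $(\mathrm{AI}_\ell)$. Let $E,E'\subseteq\oQ$ be fields whose degrees over $\Q$ are not divisible by $\ell^\infty$. Every filtered isomorphism $G_E\to G_{E'}$ is conjugation by a unique element of $G$.
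\end{corollary}

The main difficulty is that a character $P\to\Z_\ell$ need not be defined over any number field, and the group $P$ does not visibly distinguish those that are. We single out the anticyclotomic character of an imaginary quadratic field as the only solution, up to scalars, of a system of \emph{linear} conditions at the places above $\ell$. Corestriction reduces such a system to number fields. There it becomes an eigenvalue problem for a regulator of $\ell$-units of the kind introduced by Gross \cite{Gro}.

Our local correspondence follows Neukirch's argument, and Section \ref{Sec:conj} adapts Uchida's use of free modules. Logarithms are also used to recover residue characteristics in \cite{prop}, which treats maximal pro-$\ell$ quotients and builds on a method of Takahashi. In that setting all the characters involved are defined over the given number field from the start.

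\paragraph{Structure of the paper}
Section \ref{Sec:not} fixes conventions. In Section \ref{Sec:local} we construct the bijection $v\mapsto v'$. The implications (iv)$\Rightarrow$(i), (ii)$\Rightarrow$(iii) and (iii)$\Rightarrow$(iv) are proved in Sections \ref{Sec:conj}, \ref{Sec:frob} and \ref{Sec:anti} respectively, and the results above are deduced in Section \ref{Sec:proofs}. The statement $(\mathrm{AI}_\ell)$ enters only through Proposition \ref{Prop:mult}. Appendix \ref{App} proves two lemmas on free modules.

\section{Notation}\label{Sec:not}

\paragraph{Fields}
We fix a prime $\ell$, possibly $2$. Number fields are subfields of $\oQ$, and $G_E$ is the absolute Galois group of a field $E$. The valuation $\ord$ on $\oQ_\ell$ satisfies $\ord\ell=1$. We write $\kappa:G\to\Z_\ell^*$ for the cyclotomic character and put $\lambda=\log\circ\,\kappa$. Local reciprocity maps send uniformizers to arithmetic Frobenius elements.

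\paragraph{Places}
Unless another field is mentioned, a \emph{place} is a non-archimedean place $v$ of $\oQ$, and $p(v)$ is its residue characteristic. For $v\ne w$ we have $G_v\cap G_w=1$ \cite[Sec.\ XII.1]{NSW}. If $p(v)\neq\ell$, then
\begin{equation}\label{Eq:tame}
\lambda|_{G_v}=\log p(v)\cdot d_v,\qquad \log p(v)\neq0.
\end{equation}

\paragraph{Sylow subgroups}
Subgroups of profinite groups are closed, homomorphisms are continuous, and ``Sylow'' means ``$\ell$-Sylow''. If $P$ is a Sylow subgroup of $H$, then $P$ surjects onto every pro-$\ell$ quotient of $H$, and $P\cap N$ is a Sylow subgroup of $N$ for every normal subgroup $N$ of $H$.

A subgroup $P\subseteq G$ is \emph{of Sylow type} if it is a Sylow subgroup of $G_K$ for some number field $K$, which we call a \emph{base} of $P$. Equivalently, $P$ is pro-$\ell$ and $\ell^\infty\nmid[G:P]$. Open subgroups of $P$ are again of Sylow type. Every finite extension of a base inside $\oQ^P$ is a base. The bases therefore form a directed system, with relative degrees prime to $\ell$ and with union $\oQ^P$. We use the same terms for subgroups of a local Galois group. Thus $v$ is essential for $P$ if and only if $P_v$ is of Sylow type in $G_v$, and this condition does not change when $P$ is replaced by an open subgroup.

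\section{The local correspondence}\label{Sec:local}

\paragraph{Setting}
From now on $P,P'\subseteq G$ are of Sylow type and $\varphi:P\to P'$ is an isomorphism.

\subsection{Essential places}

\begin{lemma}\label{Lem:move}
Let $K$ be a base of $P$. Every place has a $G_K$-conjugate $v$ such that $P_v$ is a Sylow subgroup of $G_K\cap G_v$. Such a $v$ is essential.
\end{lemma}
\begin{proof}
Given a place $w$, choose a Sylow subgroup $Q$ of $G_K\cap G_w$ and $g\in G_K$ with $gQg^{-1}\subseteq P$. Then $P_{gw}=gQg^{-1}$ by maximality.
\end{proof}

\begin{lemma}\label{Lem:dense}
Let $S$ be a finite set of primes. The union of the groups $P_v$, for $v$ essential with $p(v)\notin S$, is dense in $P$.
\end{lemma}
\begin{proof}
Let $g\in P$, let $K$ be a base, and let $N\subseteq G_K$ be an open normal subgroup of $G$. Put $H=\langle g\rangle N$. Then $H/N$ is a cyclic $\ell$-group, and $P\cap H$ is a Sylow subgroup of $H$, as its index is $[N:P\cap N]$.

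By Chebotarev's theorem there is a place $w$ with $p(w)\notin S$ that is unramified in $G/N$ and has Frobenius $gN$. So $G_w\subseteq H$, and $G_w$ surjects onto $H/N$. Lemma \ref{Lem:move}, applied to $P\cap H$, gives an $H$-conjugate $v$ of $w$ such that $P_v$ is a Sylow subgroup of $G_v$. Then $P_v$ surjects onto $H/N$, so it meets $gN$.
\end{proof}

\begin{lemma}\label{Lem:Neukirch}
Let $H\subseteq G$ be a pro-$\ell$ subgroup. Then $H$ is a subgroup of Sylow type of some $G_v$ if and only if $H$ is torsion-free and $H^2(U,\Z/\ell)\cong\Z/\ell$ for all open subgroups $U\subseteq H$.
\end{lemma}
\begin{proof}
The fixed field of a pro-$\ell$ group contains $\mu_\ell$, so $H^2(U,\Z/\ell)$ is isomorphic to the $\ell$-torsion of the Brauer group of that field. For an algebraic extension $L/\Q_p$, the group $\Br(L)[\ell]$ is $\Z/\ell$ if $\ell^\infty\nmid[L:\Q_p]$, and is zero otherwise. Since $G_v$ is torsion-free, this proves the forward implication.

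Conversely, let $E$ be a finite extension of $\oQ^H$. It has no real places. For a finite place $w$ of $E$, let $E_w$ be the union of the completions at $w$ of the number fields in $E$. Passing to the limit in the Albert--Brauer--Hasse--Noether theorem, the map
\[
\Br(E)[\ell]\longrightarrow\prod_w\Br(E_w)[\ell]
\]
is injective, and its projection to any finite subproduct is surjective (cf.\ \cite[Sec.\ XII.1]{NSW}). Hence $E$ has exactly one place whose local degree is not divisible by $\ell^\infty$. This property of a place is inherited by all places above it in a finite extension. So the distinguished place of $\oQ^H$ has a unique extension $v$ to $\oQ$. Therefore $H\subseteq G_v$ and $\ell^\infty\nmid[G_v:H]$.
\end{proof}

\subsection{Transport of places}

\begin{proposition}\label{Prop:local}
There is a unique bijection $v\mapsto v'$ from the essential places of $P$ to those of $P'$ such that $\varphi(P_v)=P'_{v'}$. We have $p(v)=\ell$ if and only if $p(v')=\ell$. Moreover $\kappa\circ\varphi=\kappa$ on $P$.
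\end{proposition}
\begin{proof}
By Lemma \ref{Lem:Neukirch}, $\varphi(P_v)$ is of Sylow type in some $G_{v'}$. The place $v'$ is unique, and is essential for $P'$. In the same way $\varphi^{-1}(P'_{v'})$ lies in a decomposition group, which contains $P_v\neq1$ and so is $G_v$. Hence $\varphi(P_v)=P'_{v'}$, and $\varphi^{-1}$ induces the inverse map on places.

If $p(v)=\ell$, then $P_v$ has bases $L$ of arbitrarily large degree over $\Q_\ell$. Each $H^1(L,\Z/\ell)$ has dimension greater than $[L:\Q_\ell]$ and injects into $H^1(P_v,\Z/\ell)$. So $P_v$ is not finitely generated. If $p(v)\neq\ell$, then $I=P\cap G_v^0$ and $P_v/I$ are both isomorphic to $\Z_\ell$. This proves the second assertion.

In the latter case $P_v$ acts on $I$ through the non-trivial character $\kappa|_{P_v}$, so $I$ is the preimage of the torsion subgroup of $P_v^{\mathrm{ab}}$. Thus $\varphi(I)=P'\cap G_{v'}^0$, and comparing the two actions gives $\kappa\circ\varphi=\kappa$ on $P_v$. We conclude by Lemma \ref{Lem:dense}.
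\end{proof}

\section{From residue characteristics to conjugation}\label{Sec:conj}

Call an open normal subgroup $N$ of $G$ \emph{small} if its fixed field contains $\mu_\ell$, a base of $P$ and a base of $P'$. For such an $N$, put $\Gamma=G/N$. Lemma \ref{Lem:Kummer} gives an open normal subgroup $N_1\subseteq N$ of $G$ such that
\begin{equation}\label{Eq:M}
M=N/N_1\cong\F_\ell[\Gamma]^2
\end{equation}
as a module for the conjugation action. Both $P\cap N$ and $P'\cap N$ are Sylow subgroups of $N$, so both surject onto $M$.

\begin{proposition}\label{Prop:conj}
The centralizer of $P$ in $G$ is trivial. If $p(v)=p(v')$ for all essential $v$, then $\varphi$ is conjugation by an element of $G$.
\end{proposition}
\begin{proof}
An element centralizing $P$ acts trivially on each module \eqref{Eq:M}. It therefore lies in every small $N$, and is trivial.

For the second assertion, we first show that $g$ and $\varphi(g)$ are conjugate in $G/N$ for every $g\in P$ and every open normal $N\subseteq G$. This is a closed condition on $g$. By Lemma \ref{Lem:dense} we may assume that $g\in P_v$, where $v$ is essential and $p=p(v)\ne\ell$ is unramified in $G/N$. By \eqref{Eq:tame} and Proposition \ref{Prop:local},
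\[
d_v(g)=\frac{\lambda(g)}{\log p}=d_{v'}(\varphi(g)).
\]
Call this number $d\in\Z_\ell\subset\widehat\Z$. The images of $g$ and $\varphi(g)$ in $G/N$ are $\Frob_v^d$ and $\Frob_{v'}^d$. They are conjugate because $v$ and $v'$ both lie above $p$.

In particular $\varphi(P\cap N)=P'\cap N$ for every open normal $N$. When $N$ is small, $\varphi$ therefore induces an additive map $f:M\to M$. It satisfies
\[
f(m)\in\Gamma m,\qquad f(gm)=\varphi(g)f(m)\qquad(m\in M,\ g\in P),
\]
the first property being the previous paragraph applied to $N_1$. Let $e_1,e_2$ be a basis of $M$. By Lemma \ref{Lem:linear} there is $\tau\in\Gamma$ such that $f=\tau$ on $\F_\ell[\Gamma]e_2$. Hence $\tau ge_2=\varphi(g)\tau e_2$, that is, $\varphi(g)=\tau g\tau^{-1}$ in $\Gamma$ for all $g\in P$. The small subgroups form a basis of neighbourhoods of $1$, so compactness gives an element of $G$ that works for all of them.
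\end{proof}

\section{Frobenius from the ramification filtration}\label{Sec:frob}

This section is local. Put $\cG=\Gal(\oQ_\ell/\Q_\ell)$, and let $d:\cG\to\Z_\ell$ be the unramified character sending the Frobenius to $1$.

\begin{proposition}\label{Prop:frob}
Let $Q,Q'\subseteq\cG$ be of Sylow type, and let $\phi:Q\to Q'$ be an isomorphism such that $\phi(Q\cap\cG^u)=Q'\cap\cG^u$ for all $u\ge0$. Then $d\circ\phi=d$.
\end{proposition}

For an open subgroup of $\cG$ one recovers the Frobenius from its action on tame inertia, but a pro-$\ell$ subgroup has no tame inertia. We recover it instead from two operators on characters of wild inertia.

\subsection{Graded pieces}

Let $U\subseteq\cG$ be of Sylow type with base $L$. Let $e=e(L/\Q_\ell)$, and let $L^t$ be the maximal tame extension of $L$. Its residue field is $\oF_\ell$ and its value group is $\Lambda=e^{-1}\Z_{(\ell)}$. The group $U^0=U\cap\cG^0$ is the wild inertia group $G_{L^t}$ of $L$. Hence
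\[
X=\Hom(U^0,\Q_\ell/\Z_\ell)=\varinjlim_i\Hom(L_i^*,\Q_\ell/\Z_\ell),
\]
where $L_i$ runs over the finite extensions of $L$ in $L^t$, and the transition maps are dual to the norms.

For real $t$, let $\m_t$ (resp.\ $\m_{t+}$) be the set of $x\in L^t$ with $\ord x\geq t$ (resp.\ $>t$). For $t\in\Lambda$, the quotient $A_t=\m_t/\m_{t+}$ is a line over $\oF_\ell$. If $0\ne\chi\in X$ comes from $L_i$, its \emph{depth} $\dep\chi$ is the largest $t>0$ such that $\chi$ is non-trivial on $1+(\m_t\cap L_i)$. We put $\dep0=0$.

Let $\Psi$ be the Herbrand function of $L/\Q_\ell$, so that $G_L\cap\cG^u=G_L^{\Psi(u)}$. That of $L_i/\Q_\ell$ is $e(L_i/L)\Psi$. The reciprocity map matches the unit filtration with the upper filtration \cite[Ch.\ IV, \S3, and Ch.\ XV, \S2]{Ser}. So, for $u>0$,
\begin{equation}\label{Eq:depth}
\chi(U\cap\cG^u)=0\iff\dep\chi<\Psi(u)/e.
\end{equation}
In particular the depth does not depend on $i$. Let $X_{\le t}$ and $X_{<t}$ be the corresponding subgroups of $X$, and put $\gr_t=X_{\le t}/X_{<t}$.

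For $t>0$, the group $\gr_t$ is zero unless $t\in\Lambda$. If $t\in\Lambda$, we identify $\gr_t$ with $A_{-t}$ by letting $\chi$ correspond to the element $a$ such that, for $L_i$ large,
\begin{equation}\label{Eq:gr}
\chi(1+x)=\tfrac1\ell\,e(L_i/L)\Tr_{\mathbf f_i/\F_\ell}(\overline{ax})\qquad(x\in\m_t\cap L_i).
\end{equation}
Here $\mathbf f_i$ is the residue field of $L_i$. This formula is compatible with the transition maps. Indeed $N_{L_j/L_i}(1+x)\equiv1+\Tr_{L_j/L_i}x$ modulo $\m_{t+}$, and on integral elements $\Tr_{L_j/L_i}$ reduces to $e(L_j/L_i)\Tr_{\mathbf f_j/\mathbf f_i}$.

The conjugation action of $g\in U$ on $X$ is given by $(g\chi)(y)=\chi(g^{-1}y)$ for $y\in L_i^*$, with $L_i/L$ Galois. Under \eqref{Eq:gr} it becomes the natural action of $g$ on $A_{-t}$. This action is semilinear with respect to $\Frob^{d(g)}$, where $\Frob(c)=c^\ell$ and $d(g)\in\Z_\ell\subset\widehat\Z$.

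\subsection{Two operators}

We say that an endomorphism $T$ of $X$ has \emph{shift} $\rho$, for a continuous strictly increasing function $\rho$, if
\[
TX_{\le\rho(t)}\subseteq X_{\le t},\qquad TX_{<\rho(t)}\subseteq X_{<t}\qquad\text{for all }t>0,
\]
and the induced map $\gr_{\rho(t)}\to\gr_t$ is non-zero for a dense set of $t>0$. In that case
\begin{equation}\label{Eq:shift}
\rho(t)=\inf\{\dep\chi:\dep T\chi\geq t\}.
\end{equation}

\begin{lemma}\label{Lem:ell}
Multiplication by $\ell$ has shift $\rho(t)=\min(\ell t,t+1)$. For $0<t\in\Lambda$, the induced map $\gr_{\rho(t)}\to\gr_t$ is:
\begin{enumerate}
\item[(a)] a $\Frob^{-1}$-semilinear bijection if $t<1/(\ell-1)$;
\item[(b)] a linear bijection if $t>1/(\ell-1)$;
\item[(c)] not injective if $t=1/(\ell-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in\m_t$ we have $(1+x)^\ell\equiv1+x^\ell+\ell x$ modulo $\m_{\rho(t)+}$, which gives the two inclusions. By \eqref{Eq:gr}, the induced map $A_{-\rho(t)}\to A_{-t}$ is $a\mapsto a^{1/\ell}$ in case (a) and $a\mapsto\ell a$ in case (b). In case (c) it is the sum of these two maps, which has a non-zero kernel because $\oF_\ell$ is algebraically closed.
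\end{proof}

\begin{lemma}\label{Lem:sigma}
Let $Q\subseteq \cG$ be of Sylow type with base $L_0$, and let $L/L_0$ be cyclic and totally ramified of degree $\ell$. Let $U=Q\cap G_L$ and $\sigma\in(Q\cap\cG^0)\setminus U$. Put $\eta=\sigma^{-1}(\pi)/\pi-1$ for a uniformizer $\pi$ of $L$, and $b=\ord\eta$. Then the endomorphism $\sigma-1$ of $X$ has shift $t\mapsto t+b$. For $0<t\in\Lambda$ the induced map $\gr_{t+b}\to\gr_t$ is linear, and it is bijective if $t\notin\ell\Lambda$.
\end{lemma}
\begin{proof}
The element $\sigma$ fixes $L_0^t$, whose value group is $\ell\Lambda$. Every $x\in L^t$ can be written as $\sum_{j=0}^{\ell-1}y_j\pi^j$ with $y_j\in L_0^t$, and the non-zero terms have distinct valuations. We have
\[
\sigma^{-1}x-x=\sum_jy_j\pi^j\big((1+\eta)^j-1\big).
\]
Hence $\ord(\sigma^{-1}x-x)\ge\ord x+b$. Moreover, for $t\in\Lambda$ and $x\in\m_t$,
\[
\sigma^{-1}x-x\equiv(et)\,\eta x\pmod{\m_{(t+b)+}},
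\]
where $et\in\Z_{(\ell)}$. Finally,
\[
((\sigma-1)\chi)(1+x)=\chi\Big(1+\frac{\sigma^{-1}x-x}{1+x}\Big).
\]
So the two inclusions hold, and the induced map $A_{-t-b}\to A_{-t}$ is $a\mapsto(et)\,\eta a$.
\end{proof}

\subsection{Proof of Proposition \ref{Prop:frob}}

Let $L_0$ be a base of $Q$. Choose a character of $L_0^*$ of order $\ell$ that is non-trivial on the first unit group and trivial on the second, and let $L/L_0$ be the corresponding extension. Take $U,\sigma,b$ as in Lemma \ref{Lem:sigma}. The ramification break of $L/L_0$ is $1$, so $b=1/e\le1/\ell$.

None of $b,2b,\dots,(\ell-1)b$ lies in $\ell\Lambda$. By Lemma \ref{Lem:sigma}, $(\sigma-1)^{\ell-1}$ induces a linear bijection $\alpha:\gr_{\ell b}\to\gr_b$. By Lemma \ref{Lem:ell}(a), multiplication by $\ell$ induces a $\Frob^{-1}$-semilinear bijection $\beta:\gr_{\ell b}\to\gr_b$. Thus
\[
\Phi=\alpha\circ\beta^{-1}
\]
is a $\Frob$-semilinear bijection of the line $\gr_b$. Its fixed points form an $\F_\ell$-line $\F_\ell a_0$, and $\Phi(ca_0)=c^\ell a_0$ for $c\in\oF_\ell$. In particular $\Phi^n$ is defined for $n\in\widehat\Z$, and it determines $n$.

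An element $g\in U$ commutes with $\sigma$ on $X$, since $[g,\sigma]\in U^0$. So $g$ commutes with $\Phi$. As $U$ is pro-$\ell$, it fixes $a_0$. Therefore
\begin{equation}\label{Eq:Phi}
g=\Phi^{d(g)}\quad\text{on }\gr_b,\qquad\text{for all }g\in U.
\end{equation}

Now put $U'=\phi(U)$ and $\sigma'=\phi(\sigma)$. The character of $Q'$ with kernel $U'$ is ramified and is defined over some base of $Q'$. So Lemmas \ref{Lem:ell} and \ref{Lem:sigma} apply to $U'$ and $\sigma'$. We denote the corresponding objects with a prime.

By \eqref{Eq:depth}, $\phi$ induces an isomorphism $X\to X'$ that transforms depths by an increasing homeomorphism $h$ of $[0,\infty)$. By \eqref{Eq:shift}, $h$ intertwines the shifts of $\sigma-1$ and $\sigma'-1$, and also the shifts of multiplication by $\ell$ on the two sides. Hence $\alpha$ and $\beta$ are carried to bijections
\[
\alpha',\beta':\gr'_{h(\ell b)}\to\gr'_{h(b)},
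\]
where $\alpha'$ is a composite of the linear maps of Lemma \ref{Lem:sigma} and $\beta'$ is the map of Lemma \ref{Lem:ell}. Case (c) of that lemma cannot occur, since $\beta'$ is injective. In case (b), the map $\Phi'=\alpha'\circ\beta'^{-1}$ would be $\oF_\ell$-linear, whereas it has exactly $\ell$ fixed points. So we are in case (a), and $\Phi'$ is $\Frob$-semilinear.

The proof of \eqref{Eq:Phi} now applies to $U'$. For $g\in U$, it shows that $\phi(g)$ acts as $\Phi'^{\,d(\phi(g))}$. Transporting \eqref{Eq:Phi} shows that it acts as $\Phi'^{\,d(g)}$. Thus $d\circ\phi=d$ on $U$. The same holds on $Q$, because $g^\ell\in U$ for all $g\in Q$. \qed

\section{Anticyclotomic characters}\label{Sec:anti}

For $\cL\in\Q_\ell$ and a place $v$ above $\ell$, put
\[
\theta_v=\lambda+\cL\,d_v:G_v\to\Q_\ell,\qquad J_v=\Ker\theta_v.
\]
Note that $J_{gv}=gJ_vg^{-1}$ for $g\in G$. The character $\theta_v$ is non-zero on every open subgroup of wild inertia, hence on every subgroup of Sylow type of $G_v$.

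\begin{definition}
Let $V(P,\cL)$ be the space of homomorphisms $\psi:P\to\Q_\ell$ such that $\psi|_{P_v}\in\Q_\ell\,\theta_v|_{P_v}$ for all essential $v$ above $\ell$. Equivalently, $\psi(P\cap J_v)=0$ for these $v$. For a number field $K$ we define $V(G_K,\cL)$ in the same way, using all places above $\ell$.
\end{definition}

\subsection{Descent to number fields}

\begin{proposition}\label{Prop:descent}
Every element of $V(P,\cL)$ is a uniform limit of restrictions to $P$ of elements of the spaces $V(G_K,\cL)$, where $K$ runs over the bases of $P$.
\end{proposition}
\begin{proof}
Let $\psi\in V(P,\cL)$. After scaling, we may assume that it takes values in $\Z_\ell$. For each $n$ and each large enough base $L$, the character $\psi\bmod\ell^n$ extends uniquely to a homomorphism $\psi_{n,L}:G_L\to\Z/\ell^n$.

We claim that $\psi_{n,L}$ vanishes on $G_L\cap J_v$ for \emph{every} $v$ above $\ell$. This condition is invariant under $G_L$-conjugation. By Lemma \ref{Lem:move} we may therefore assume that $P_v$ is a Sylow subgroup of $G_L\cap G_v$. Then $v$ is essential, and $P\cap J_v$ is a Sylow subgroup of $G_L\cap J_v$ on which $\psi_{n,L}$ vanishes. The claim follows.

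Fix a base $K$. The homomorphism
\[
[L:K]^{-1}\cores_{L/K}(\psi_{n,L}):G_K\to\Z/\ell^n
\]
does not depend on the large base $L\supseteq K$. These homomorphisms are compatible as $n$ varies, so they define $\psi_K:G_K\to\Z_\ell$. By the claim and the double coset formula \cite[Sec.\ I.5]{NSW}, $\psi_K$ vanishes on every $G_K\cap J_v$. Thus $\psi_K\in V(G_K,\cL)$. Once $K$ is large enough for $\psi_{n,K}$ to exist, we have $\psi_K|_P\equiv\psi$ modulo $\ell^n$.
\end{proof}

\subsection{Multiplicity one}

Let $k$ be an imaginary quadratic field in which $\ell$ splits as $\mathfrak l\bar{\mathfrak l}$. Fix an embedding $\iota:\oQ\to\oQ_\ell$ inducing $\mathfrak l$. Choose a generator $\varpi$ of a positive power of $\mathfrak l$, and put
\[
\varepsilon=\varpi/\bar\varpi,\qquad\cL_k=\frac{\log\iota\varepsilon}{\ord\iota\varepsilon},\qquad\Theta(y)=\cL_k\ord y-\log y\quad(y\in\oQ_\ell^*).
\]
Up to sign, $\cL_k$ is the $\cL$-invariant of the quadratic character of $k$ \cite{Gro}. From now on $\cL=\cL_k$. For a finite extension $L/\Q_\ell$, the character $\lambda+\cL_kd$ of $G_L$ corresponds to $\Theta\circ N_{L/\Q_\ell}$ under the reciprocity map.

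We have $\Theta(\iota\varepsilon)=0$. The kernel of $\Theta$ on $\oQ_\ell^*\otimes\Q$ is spanned by $\iota\varepsilon$, since a unit with zero logarithm is a root of unity.

\begin{lemma}\label{Lem:anti}
There is $\psi_k\in V(G_k,\cL_k)$ such that $\psi_k|_{G_v}=\pm\theta_v$ for all $v$ above $\ell$. If $p(v)\neq\ell$, then $\psi_k$ is non-zero on $G_k\cap G_v$ if and only if $p(v)$ splits in $k$.
\end{lemma}
\begin{proof}
On the group of ideles of $k$ that are units at all finite places not above $\ell$, consider the character $x\mapsto\Theta(x_{\mathfrak l})-\Theta(x_{\bar{\mathfrak l}})$. It vanishes on $\mathcal O_k[1/\ell]^*$, which is generated by $\ell$ and $\varepsilon$ up to finite index. As the class group is finite, it extends uniquely to a $\Q_\ell$-valued character of the idele class group. This defines $\psi_k$, which is unramified outside $\ell$.

Let $\mathfrak p\nmid\ell$ be a prime of $k$, with $\mathfrak p^m=(z)$ for some $m>0$. By reciprocity, $m\,\psi_k(\Frob_{\mathfrak p})=\log\iota(z/\bar z)$. This vanishes exactly when $z/\bar z$ is a root of unity, that is, when $\mathfrak p=\bar{\mathfrak p}$.
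\end{proof}

The next proof adapts the usual specialization argument that deduces the non-vanishing of Gross's regulator from algebraic independence.

\begin{proposition}\label{Prop:mult}
Assume $(\mathrm{AI}_\ell)$. For every number field $K\supseteq k$, the space $V(G_K,\cL_k)$ is spanned by $\psi_k|_{G_K}$. If $P\subseteq G_k$, then $V(P,\cL_k)$ is spanned by $\psi_k|_P$.
\end{proposition}
\begin{proof}
The second assertion follows from the first by Proposition \ref{Prop:descent}, since the bases containing $k$ are cofinal and a line is closed under uniform limits.

For the first, it suffices to show that $\dim V(G_K,\cL_k)\le1$. Restriction to an open subgroup is injective on $\Q_\ell$-valued characters, so we may assume that $K/\Q$ is Galois, with group $\Gamma$. Let $s$ be the number of places $w$ of $K$ above $\ell$. For such a $w$, let $\Gamma(w)$ be the set of $\gamma\in\Gamma$ such that $\iota\gamma$ induces $w$. Let $W=\mathcal O_K[1/\ell]^*\otimes\Q$, with basis $y_0=\varepsilon,y_1,\dots,y_r$. To a $\Q$-linear map $f:W\to\oQ_\ell$ we attach the $s\times(r+1)$ matrix
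\[
R(f)=\Big(\sum_{\gamma\in\Gamma(w)}f(\gamma y_j)\Big)_{w,j}.
\]

Let $\psi\in V(G_K,\cL_k)$. Like every $\Q_\ell$-valued character, it is unramified outside $\ell$. Its component at $w\mid\ell$ is $c_w\,\Theta\circ N_{K_w/\Q_\ell}$ for some $c_w\in\Q_\ell$. The row vector $c=(c_w)$ determines $\psi$, because the class group of $K$ is finite. Global reciprocity, applied to the $\ell$-units, gives
\[
c\cdot R(\Theta\circ\iota)=0.
\]
It is thus enough to prove that $\rk R(\Theta\circ\iota)\ge s-1$.

The kernel of $\Theta\circ\iota$ on $W$ is spanned by $\varepsilon$. Hence $\Theta(\iota y_1),\dots,\Theta(\iota y_r)$ are linearly independent over $\Q$. Each of them is a rational multiple of the logarithm of an algebraic number, so by $(\mathrm{AI}_\ell)$ they are algebraically independent. For maps $f$ with $f(\varepsilon)=0$, the minors of $R(f)$ are fixed polynomials with rational coefficients in $f(y_1),\dots,f(y_r)$. Therefore
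\begin{equation}\label{Eq:rank}
\rk R(\Theta\circ\iota)\geq\rk R(f)\qquad\text{whenever }f(\varepsilon)=0.
\end{equation}

Let $\chi:\Gamma\to\{\pm1\}$ be the character of $k$, and $e_\chi\in\Q[\Gamma]$ its idempotent. Put $f_1=\ord\circ\,\iota$ and $f_2=f_1\circ e_\chi$. Since $e_\chi\varepsilon=\varepsilon$, the map $f_1-f_2$ vanishes on $\varepsilon$. The rows of $R(f_1)$ are non-zero multiples of the $s$ valuations above $\ell$. These are linearly independent on $W$, so $\rk R(f_1)=s$. On the other hand $f_2(\gamma y)=\chi(\gamma)f_2(y)$, so $\rk R(f_2)\le1$. Hence $\rk R(f_1-f_2)\ge s-1$, and we conclude by \eqref{Eq:rank}.
\end{proof}

\subsection{Residue characteristics}

\begin{proposition}\label{Prop:char}
Assume $(\mathrm{AI}_\ell)$. If $d_{v'}\circ\varphi=d_v$ on $P_v$ for all essential $v$ above $\ell$, then $p(v)=p(v')$ for all essential $v$.
\end{proposition}
\begin{proof}
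Suppose that $p(w)\neq p(w')$ for some essential $w$. By Proposition \ref{Prop:local}, neither prime is $\ell$. Choose an imaginary quadratic field $k$ in which $\ell$ and $p(w)$ split and $p(w')$ is inert. Replace $P$ with the open subgroup $P\cap G_k\cap\varphi^{-1}(P'\cap G_k)$, and $P'$ with its image. This changes neither the essential places nor their correspondence, and now $P,P'\subseteq G_k$.

By the hypothesis and Proposition \ref{Prop:local}, we have $\theta_{v'}\circ\varphi=\theta_v$ on $P_v$ for all essential $v$ above $\ell$. Hence $\psi_k\circ\varphi\in V(P,\cL_k)$. This character is non-zero, as it restricts to $\pm\theta_v$ on $P_v$ for each such $v$, and such places exist by Lemma \ref{Lem:move}. By Proposition \ref{Prop:mult},
\[
\psi_k\circ\varphi=c\,\psi_k|_P\qquad\text{for some }c\in\Q_\ell^*.
\]
By Lemma \ref{Lem:anti}, $\psi_k$ vanishes on $P'_{w'}=\varphi(P_w)$, so it vanishes on $P_w$. As $P_w$ is open in a Sylow subgroup of $G_w\subseteq G_k$, it follows that $\psi_k$ vanishes on $G_w$. This contradicts Lemma \ref{Lem:anti}, because $p(w)$ splits in $k$.
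\end{proof}

\section{Proofs of the main results}\label{Sec:proofs}

\begin{proof}[Proof of Theorem \ref{Thm:equiv}]
If $\varphi$ is conjugation by $\tau\in G$, then $v'=\tau v$, and (ii) and (iv) hold. The implication (iv)$\Rightarrow$(i) is Proposition \ref{Prop:conj}. The implication (ii)$\Rightarrow$(iii) is Proposition \ref{Prop:frob}, applied to each $\varphi|_{P_v}$ after identifying $G_v$ and $G_{v'}$ with $\cG$. Under $(\mathrm{AI}_\ell)$, the implication (iii)$\Rightarrow$(iv) is Proposition \ref{Prop:char}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Let $v$ be an essential place above $\ell$. Taking $u=-1$ in the definition of a filtered isomorphism shows that the place $v'$ in that definition is the one of Proposition \ref{Prop:local}. So (ii) holds, and hence (i) holds. Uniqueness follows from the first assertion of Proposition \ref{Prop:conj}.
\end{proof}

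\begin{proof}[Proof of Corollary \ref{Cor:Pop}]
Conjugations are filtered, so the equivalence follows from Theorem \ref{Thm:main}. Suppose that $K$ and $K'$ are Sylow-conjugate and that $G_K$ is normal in $G$. Then, for every $\ell$, each $\ell$-Sylow subgroup of $G_{K'}$ is an $\ell$-Sylow subgroup of $G_K$. Hence $G_{K'}\subseteq G_K$, with index prime to every $\ell$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:infinite}]
Let $\phi:G_E\to G_{E'}$ be filtered, and let $P$ be a Sylow subgroup of $G_E$. Both $P$ and $\phi(P)$ are of Sylow type, and $\phi|_P$ is filtered. By Theorem \ref{Thm:main}, $\phi|_P$ is conjugation by a unique element of $G$. Composing $\phi$ with the inverse conjugation, we may assume that $\phi|_P$ is the identity. We must show that $\phi$ is the identity.

Let $N$ be small, let $M$ be as in \eqref{Eq:M}, and put $H=G_E\cap N\cap\phi^{-1}(N)$. This is a normal subgroup of $G_E$, with Sylow subgroup $P\cap N$. The inclusion and $\phi$ induce two surjections $H\to M$. They agree on $P\cap N$, so they are equal. Consequently, for $g\in G_E$, the elements $g$ and $\phi(g)$ act in the same way on $M$. As $G/N$ acts faithfully on $M$, we get $\phi(g)\equiv g$ modulo $N$. This holds for all small $N$, so $\phi(g)=g$.
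\end{proof}

\appendix

\section{Elementary facts on free modules}\label{App}

\begin{lemma}\label{Lem:Kummer}
Let $L\supseteq\Q(\mu_\ell)$ be a finite Galois extension of $\Q$ with group $\Gamma$. There is an abelian extension $L_1/L$, Galois over $\Q$, such that $\Gal(L_1/L)\cong\F_\ell[\Gamma]^2$ as a $\Gamma$-module.
\end{lemma}
\begin{proof}
Choose distinct primes $p_1,p_2$ that split completely in $L$. For $i=1,2$, choose $a_i\in L^*$ with valuation $1$ at one prime above $p_i$ and valuation $0$ at all other primes above $p_1p_2$. These valuations show that $a_1,a_2$ generate a free $\F_\ell[\Gamma]$-submodule $B$ of rank $2$ in $L^*/L^{*\ell}$. Take $L_1=L(B^{1/\ell})$. Its Galois group over $L$ is $\Hom(B,\mu_\ell)$, which is again free of rank $2$.
\end{proof}

\begin{lemma}\label{Lem:linear}
Let $\Gamma$ be a finite group, and let $M$ be a free $\F_\ell[\Gamma]$-module with basis $e_1,e_2$. Let $f:M\to M$ be an additive map such that $f(m)\in\Gamma m$ for all $m\in M$. Then there is $\tau\in\Gamma$ such that $f(m)=\tau m$ for all $m\in\F_\ell[\Gamma]e_2$.
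\end{lemma}
\begin{proof}
Write $f(e_1)=\tau e_1$. For $m\in\F_\ell[\Gamma]e_2$, choose $\gamma\in\Gamma$ with $f(e_1+m)=\gamma(e_1+m)$. Then $\tau e_1+f(m)=\gamma e_1+\gamma m$, and $f(m)\in\F_\ell[\Gamma]e_2$. Comparing the two components gives $\gamma=\tau$ and $f(m)=\tau m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJN} L.~Bary-Soroker, M.~Jarden and D.~Neftin, \emph{The Sylow subgroups of the absolute Galois group $\Gal(\Q)$}, Adv.\ Math.\ 284 (2015); arXiv:1403.3266.

\bibitem{CM} F.~Calegari and B.~Mazur, \emph{Nearly ordinary Galois deformations over arbitrary number fields}, J.\ Inst.\ Math.\ Jussieu 8 (2009).

\bibitem{Gro} B.~H.~Gross, \emph{$p$-adic $L$-series at $s=0$}, J.\ Fac.\ Sci.\ Univ.\ Tokyo Sect.\ IA Math.\ 28 (1981).

\bibitem{KS} I.~Karshon and M.~Shusterman, \emph{Pro-$\ell$-by-cyclotomic and tamely ramified variants of the Neukirch--Uchida theorem}, arXiv:2601.01251.

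\bibitem{Lab} J.~Labute, \emph{Demu\v{s}kin groups of rank $\aleph_0$}, Bull.\ Soc.\ Math.\ France 94 (1966).

\bibitem{LN} A.~Lubotzky and D.~Neftin, \emph{Sylow-conjugate number fields}, arXiv:2201.04103.

\bibitem{Moc} S.~Mochizuki, \emph{A version of the Grothendieck conjecture for $p$-adic local fields}, Internat.\ J.\ Math.\ 8 (1997).

\bibitem{Neu} J.~Neukirch, \emph{Kennzeichnung der $p$-adischen und der endlichen algebraischen Zahlk\"orper}, Invent.\ Math.\ 6 (1969).

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of Number Fields}, 2nd ed., Springer, 2008.

\bibitem{OAI} OpenAI, preprint on the algebraic independence of $p$-adic logarithms, 2026; cited here after \cite[Sec.\ 3]{prop}.

\bibitem{ST} M.~Sa\"idi and A.~Tamagawa, \emph{The $m$-step solvable anabelian geometry of number fields}, arXiv:1909.08829.

\bibitem{Ser} J.-P.~Serre, \emph{Local Fields}, Graduate Texts in Mathematics 67, Springer, 1979.

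\bibitem{Shi} R.~Shimizu, \emph{The pro-$\mathcal C$ anabelian geometry of number fields}, arXiv:2303.02931.

\bibitem{Uch} K.~Uchida, \emph{Isomorphisms of Galois groups}, J.\ Math.\ Soc.\ Japan 28 (1976).

\bibitem{prop} \emph{The pro-$p$ anabelian geometry of number fields with a complex prime}, preprint, arXiv:2612.29355.

\end{thebibliography}

\end{document}
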